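\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathcal N}

\title{The Borell--Brascamp--Lieb Stability Constant:\\ Optimal Dependence on Exponent, Dimension and Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figalli, van Hintum and Tiba proved that two functions on $\R^n$ with Borell--Brascamp--Lieb deficit $\delta$, for a weight $\lambda\le 1/2$ and an exponent $p>-1/n$, are $O_{n,\lambda,p}(\sqrt\delta)$-close to a common $p$-concave function. We determine the constant in this estimate for small $\delta$. For arbitrary integrable functions and every $p>-1/n$, it is at most an absolute multiple of $\sqrt{n/(\lambda\min\{1,1+np\})}$. This order is optimal in all three parameters simultaneously whenever $n\ge2$ or $p\le0$. As $p$ decreases to $-1/n$, the best constant is asymptotic to $\sqrt{8n/(\lambda(1-\lambda)(1+np))}$. We also prove that, for $p\le1$, both functions can be made $p$-concave at cost $O_{n,\lambda,p}(\delta)$, with no first-order increase of the deficit.
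\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A stability estimate consists of a power of the deficit and a constant. The optimal power for the Borell--Brascamp--Lieb inequality was found in \cite{BBLStab}. This paper concerns the constant, and above all its behaviour for negative exponents, where it has to degenerate.

\subsection{The Brunn--Minkowski inequality}
If $A,B\subset\R^n$ have equal volume and $\lambda\in(0,1/2]$, then $|\lambda A+(1-\lambda)B|\ge|A|$. Sharp stability was proved for two convex sets in \cite{FMP}, for one convex set in \cite{BJ}, and in general by Figalli, van Hintum and Tiba.

\begin{thm}[\cite{BMStab}]\label{BM}
There are $d_{n,\lambda}>0$, increasing in $\lambda$, such that if $|A|=|B|=1$ and $|\lambda A+(1-\lambda)B|\le1+\delta$ with $\delta<d_{n,\lambda}$, then, up to translation,
\[
|A\triangle B|=O_n\big(\sqrt{\delta/\lambda}\big),\qquad |\co(A)\setminus A|+|\co(B)\setminus B|\le\lambda^{-O_n(1)}\delta .
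\]
\end{thm}

For convex bodies, Segal \cite{Segal} observed that the optimal dimensional constant would follow from a conjecture of Dar \cite{Dar}. That conjecture has recently been proved.

\begin{thm}[\cite{DarProof}]\label{Dar}
Let $K,L\subset\R^N$ be convex bodies and $M=\max_z|K\cap(L+z)|$. Then
\[
|K+L|^{1/N}\ge M^{1/N}+\big(|K||L|/M\big)^{1/N}.
\]
\end{thm}

\subsection{The Borell--Brascamp--Lieb inequality}
For $a,b>0$ let $M_{\lambda,p}(a,b)=(\lambda a^p+(1-\lambda)b^p)^{1/p}$, read as $a^\lambda b^{1-\lambda}$ when $p=0$. Set $M_{\lambda,p}(a,b)=0$ if $ab=0$. Let $p>-1/n$, and let $f,g,h\colon\R^n\to\R_{\ge0}$ be integrable with
\begin{equation}\label{hyp}
h(\lambda x+(1-\lambda)y)\ge M_{\lambda,p}(f(x),g(y))\qquad\text{for all }x,y.
\end{equation}
The inequality of Borell \cite{Borell} and Brascamp and Lieb \cite{BL} states that
\begin{equation}\label{BBL}
\int h\ge M_{\lambda,p/(1+np)}\Big(\int f,\int g\Big).
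\end{equation}
The case $p=0$ is the Pr\'ekopa--Leindler inequality. A function $\ell$ is \emph{$p$-concave} if $f=g=h=\ell$ satisfies \eqref{hyp} for all weights in $(0,1)$.

\begin{defn}
The triple $(f,g,h)$ has \emph{$(\lambda,p)$-deficit} $\delta$ if \eqref{hyp} holds, $\int f=\int g=1$ and $\int h=1+\delta$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.6 and Remark 1.11]{BBLStab}}]\label{known}
If $(f,g,h)$ has $(\lambda,p)$-deficit $\delta$, then there are a $p$-concave $\ell$ and vectors $v_0,v_1$ with $\lambda v_0+(1-\lambda)v_1=0$ such that
\[
\|f(\cdot+v_0)-\ell\|_1+\|g(\cdot+v_1)-\ell\|_1+\|h-\ell\|_1=O_{n,\lambda,p}(\sqrt\delta)\qquad(\delta\le1).
\]
\end{thm}

Its authors expect the dependence on the weight to be $\lambda^{-1/2}$. Put $\zeta=\min\{1,1+np\}$. When $f$ is already $p$-concave, they obtain the bound $n^{O(n)}\zeta^{-1}\sqrt{\delta/\lambda}$ \cite[Theorem 1.9]{BBLStab}. Their example only forces a blow-up of order $\zeta^{-1/2}$ as $p\downarrow-1/n$, so the rate of blow-up is left open even in this special case. For $p=0$ and one log-concave input, Machado and Ramos \cite{MR} reduced the dimensional factor to $e^{O(n)}$.

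\subsection{Main results}
Set
\[
\Gamma_{n,\lambda,p}=\sqrt{\frac{8n}{\lambda(1-\lambda)\zeta}},\qquad
\alpha_p=\begin{cases}1&\text{if }p\le1,\\ \frac12+\frac1{2p}&\text{if }p>1.\end{cases}
\]

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $n\in\mathbb N$, $\lambda\in(0,1/2]$ and $p\in(-1/n,\infty)$, and let $(f,g,h)$ have $(\lambda,p)$-deficit $\delta$. Then there is a $p$-concave function $\ell$ such that, up to a translation of $g$,
\[
\int_{\R^n}\big(|f-\ell|+|g-\ell|\big)\,dx\le\Big(1+C\min\big\{1,\sqrt{n\zeta}\big\}\Big)\Gamma_{n,\lambda,p}\sqrt\delta+O_{n,\lambda,p}(\delta^{\alpha_p}).
\]
\end{thm}

Since $\alpha_p>1/2$, the last term is of lower order. Let $c^*_{n,\lambda,p}$ be the infimum of all $c$ for which the left side can be made at most $c\sqrt\delta$ for all triples with sufficiently small deficit $\delta$.

\begin{cor}\label{sharp}
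If $n\ge2$ or $p\le0$, then
\[
\tfrac13\,\Gamma_{n,\lambda,p}\le c^*_{n,\lambda,p}\le(1+C)\,\Gamma_{n,\lambda,p}.
\]
Moreover, for every $n$ and $\lambda$,
\[
\lim_{p\downarrow-1/n}\sqrt{1+np}\;c^*_{n,\lambda,p}=\sqrt{\frac{8n}{\lambda(1-\lambda)}}.
\]
\end{cor}

\begin{proof}
The upper bounds come from Theorem~\ref{main}. For the lower bounds, take small $\varepsilon_1,\dots,\varepsilon_n$ with sum $S$, and let
\[
f=\mathbf 1_{[0,1]^n},\qquad g=e^{-S}\mathbf 1_{\prod[0,e^{\varepsilon_i}]},\qquad h=M_{\lambda,p}(1,e^{-S})\mathbf 1_{\prod[0,\lambda+(1-\lambda)e^{\varepsilon_i}]}.
\]
Then $\delta=\frac12\lambda(1-\lambda)(\sum\varepsilon_i^2+pS^2)+O_{n,p}(|\varepsilon|^3)$. For every translate of $g$ we have $\int\min\{f,g\}\le\min\{1,e^{-S}\}\prod\min\{1,e^{\varepsilon_i}\}$.

If $p\le0$, take all $\varepsilon_i=\varepsilon>0$. Then $\|f-g\|_1\ge(2-o(1))n\varepsilon$, which gives $c^*\ge\Gamma$. If $p>0$, take $\lfloor n/2\rfloor$ entries equal to $\varepsilon$, equally many equal to $-\varepsilon$, and the rest zero. This gives $(c^*)^2\ge4\lfloor n/2\rfloor/(\lambda(1-\lambda))\ge\Gamma^2/6$.
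\end{proof}

\begin{rmk}
We obtain the bound $O(\sqrt{n\delta/(\lambda\zeta)})$ only for $\delta$ below a threshold depending on $n,\lambda,p$. Theorem~\ref{BM} has a threshold of the same kind, whereas the bounds of \cite{BBLStab,MR} for one concave input have none. We do not prove that the threshold can be removed. In particular, we establish the $\lambda^{-1/2}$ dependence expected in \cite{BBLStab} only in the small-deficit regime.
\end{rmk}

\subsection{Proof of Theorem~\ref{main}}
The first step is linear stability for two different functions; for $f=g$, linear stability is \cite[Theorem 1.17]{BBLStab}. It is essential for us that the deficit is preserved to first order, since no unknown constant can then reach the leading term of Theorem~\ref{main}.

\begin{thm}\label{linear}
Let $p\in(-1/n,1]$ and let $(f,g,h)$ have $(\lambda,p)$-deficit $\delta$. Then there is a triple $(f',g',h')$ of $p$-concave functions, with $(\lambda,p)$-deficit at most $\delta+O_{n,\lambda,p}(\delta^2)$, such that
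\[
\|f-f'\|_1+\|g-g'\|_1=O_{n,\lambda,p}(\delta).
\]
\end{thm}

The second step compares two $p$-concave functions.

\begin{thm}\label{concave}
Let $p>-1/n$ and let $(f,g,h)$ have $(\lambda,p)$-deficit $\delta$, with $f,g$ $p$-concave. Then, with $C$ absolute,
\[
\min_v\|f-g(\cdot+v)\|_1\le\Big(1+C\min\big\{1,\sqrt{n\zeta}\big\}\Big)\Gamma_{n,\lambda,p}\sqrt\delta+O_{n,\lambda,p}(\delta).
\]
\end{thm}

Large exponents need a supplement.

\begin{prop}\label{largep}
If $p>1$ and $(f,g,h)$ has $(\lambda,p)$-deficit $\delta$, then $\|f-\ell\|_1=O_{n,\lambda,p}(\delta^{\alpha_p})$ for some $p$-concave $\ell$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
If $p\le1$, apply Theorem~\ref{concave} to the triple given by Theorem~\ref{linear}, and take $\ell=f'$. If $p>1$, then \eqref{hyp} also holds with exponent $1$, and $\zeta=1$ for both exponents. The case $p=1$ therefore bounds $\|f-g\|_1$, and we take $\ell$ from Proposition~\ref{largep}.
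\end{proof}

\subsection{Structure of the paper}
After fixing notation, we prove Theorem~\ref{linear} in Section~\ref{sec:linear}, Theorem~\ref{concave} in Section~\ref{sec:concave} and Proposition~\ref{largep} in Section~\ref{sec:largep}. Theorem~\ref{known} is used only qualitatively. Theorem~\ref{Dar} is used only in Lemma~\ref{localDar}.

\section{Notation}
Points of $\R^{n+1}$ are written $X=(x,s)$, and $\R^n$ is identified with the horizontal hyperplane. The letter $C$ denotes absolute constants, which may vary. Constants in $O(\cdot)$ without subscripts may depend on $n,\lambda,p$.

The three results just stated are trivial unless $\delta$ is small in terms of $n,\lambda,p$, and for $\delta=0$ they follow from Theorem~\ref{known}. We therefore assume that $\delta$ is small and positive.

We use two consequences of \eqref{BBL}. The first is that a $p$-concave function is $r$-concave for $r<p$, and its marginals are concave of the order given by \eqref{BBL}. For the second, let $\ell$ be integrable and $r$-concave on $\R^d$, with $-1/d<r<0$, and put $\gamma=-r/(1+dr)>0$. Then, for every direction $e$,
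\begin{equation}\label{tails}
y\mapsto\Big(\int_{\{X\cdot e\ge y\}}\ell\Big)^{-\gamma}\quad\text{is convex where it is finite.}
\end{equation}

\section{Proof of Theorem~\ref{linear}}\label{sec:linear}

\subsection{Overview}
\begin{enumerate}
\item We lift $f,g$ to sets $A,B\subset\R^{n+1}$ carrying a weight.
\item We remove pairs of parallel caps whose relative deficit exceeds a constant. This costs mass $O(\delta)$ and lowers the deficit. The idea is a variant of the shaving and cutting arguments of \cite{BBLStab}.
\item Theorem~\ref{known} then applies to every cap of $H=\lambda A+(1-\lambda)B$.
\item Each interior point of $\co(H)$ lies well inside a suitable cap, and a Steinhaus-type argument puts it in $H$. So $H$ is exactly convex, and $A,B$ can be replaced by their convex hulls without changing $H$.
\end{enumerate}

\subsection{Preliminary results}
Let $d=n+1$. Define a weight $\omega$ and the lift $\hat f$ of $f$, over the set $\{f>0\}$, as follows:
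\[
\begin{array}{lll}
p<0: & \omega=|p|^{-1}s^{1/p-1}\ \ (s>0), & \hat f=\{s\ge f(x)^p\},\\[2pt]
p=0: & \omega=e^{-s}, & \hat f=\{s\ge-\log f(x)\},\\[2pt]
0<p\le1: & \omega=p^{-1}s^{1/p-1}\ \ (s>0), & \hat f=\{0<s\le f(x)^p\}.
\end{array}
\]
Let $\mu=\omega\,dX$. The marginal of $\omega\mathbf 1_{\hat f}$ on $\R^n$ is $f$, and \eqref{hyp} gives $\lambda\hat f+(1-\lambda)\hat g\subset\hat h$. The weight is $p'$-concave with $p'=p/(1-p)>-1/d$, where $p'=\infty$ if $p=1$. Fix $r=\min\{p',-1/(2d)\}$. Whenever $\lambda A+(1-\lambda)B\subset H$, the functions $\omega\mathbf 1_A,\omega\mathbf 1_B,\omega\mathbf 1_H$ satisfy \eqref{hyp} on $\R^d$ with exponent $r$.

\begin{lem}\label{cut}
Let $c\in(0,1)$ and $\delta<c/8$. There are compact sets $A\subset\hat f$ and $B\subset\hat g$ such that, with $H=\lambda A+(1-\lambda)B$:
\begin{itemize}
\item $\mu(A)=\mu(B)\ge1-3\delta/c$ and $\mu(H)\le\mu(A)+\delta+\delta^2$;
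\item $H$ is the support of $\mu|_H$;
\item for every closed half-space $P$ with $\mu(H\cap P)>0$, there are $A_P\subset A$ and $B_P\subset B$ with $\lambda A_P+(1-\lambda)B_P\subset H\cap P$ and
\[
\mu(H\cap P)\le(1+c)\mu(A_P)=(1+c)\mu(B_P).
\]
\end{itemize}
\end{lem}

\begin{lem}\label{depth}
There is $\theta_0=\theta_0(d,r)\in(0,1/100)$ with the following property. Let $\phi\ge0$ be integrable on $\R^d$. Suppose that for every half-space $P$, the function $\phi\mathbf 1_P$ is within $\theta_0\int_P\phi$ of an $r$-concave function in $L^1$. Suppose also that the minimum of $\int_Q\phi$, over half-spaces $Q$ with $z\in\partial Q$, equals $1$. Then there is a half-space $P'$ with $\int_{P'}\phi=2$ such that $\int_{P'\cap Q}\phi\ge\theta_0$ whenever $z\in\partial Q$.
\end{lem}

\begin{lem}\label{ellipsoid}
There is $\theta_1=\theta_1(d,r)>0$ with the following property. Let $\ell$ be $r$-concave with $\int\ell\le3$, and suppose that $\int_Q\ell\ge\theta_0/2$ for all half-spaces $Q$ with $z\in\partial Q$. Then there are $\eta>0$ and an ellipsoid $N$ centred at $0$ such that $\ell\ge\eta$ on $z+N$ and $\eta|N|\ge\theta_1$.
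\end{lem}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{linear}]
Let $\theta=\min\{\theta_0/4,\lambda^d\theta_1/5\}$. Choose $c=c(n,\lambda,p)$ so small that Theorem~\ref{known}, in dimension $d$ with exponent $r$, gives an error at most $\theta$ whenever the deficit is at most $c$. Take $A,B,H$ from Lemma~\ref{cut}. We claim that $H$ is convex.

Let $z$ be an interior point of $\co(H)$. Let $m$ be the minimum of $\mu(H\cap Q)$ over half-spaces $Q$ with $z\in\partial Q$. It is attained by continuity, and it is positive because $H$ is the support of $\mu|_H$. By Lemma~\ref{cut} and the choice of $c$, the function $\phi=\omega\mathbf 1_H/m$ satisfies the hypotheses of Lemma~\ref{depth}. Let $P'$ be the half-space given by that lemma.

Apply Theorem~\ref{known} to $A_{P'}$, $B_{P'}$ and $H\cap P'$. We get an $r$-concave $\ell$ and vectors with $\lambda v_0+(1-\lambda)v_1=0$ such that $\ell$ is within $2\theta$ in $L^1$ of each of
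\[
\phi\mathbf 1_{P'},\qquad m^{-1}(\omega\mathbf 1_{A_{P'}})(\cdot+v_0),\qquad m^{-1}(\omega\mathbf 1_{B_{P'}})(\cdot+v_1).
\]
Hence Lemma~\ref{ellipsoid} applies to $\ell$. It follows that each of $A-v_0$ and $B-v_1$ covers $z+N$, except for a set of volume at most $2\theta/\eta$. The set of $Y\in N$ for which
\[
z+(1-\lambda)Y+v_0\notin A\qquad\text{or}\qquad z-\lambda Y+v_1\notin B
\]
therefore has volume at most $4\lambda^{-d}\theta/\eta<|N|$. Any other $Y\in N$ exhibits $z$ as a point of $\lambda A+(1-\lambda)B$. Since $H$ is closed, the claim follows.

Consequently $H=\lambda\co(A)+(1-\lambda)\co(B)$. Let $m_0=\mu(A)=1-O(\delta)$. Both hulls have measure at least $m_0$, and $\mu(H)\le m_0+2\delta$. So \eqref{BBL} shows that both have measure $m_0+O(\delta)$.

Let $f_0,g_0,h_0$ be the marginals on $\R^n$ of $\omega\mathbf 1_{\co(A)}$, $\omega\mathbf 1_{\co(B)}$ and $\omega\mathbf 1_H$. We have $p'/(1+p')=p$. By the one-dimensional case of \eqref{BBL}, these marginals are $p$-concave and satisfy \eqref{hyp}. Also $\|f-f_0\|_1\le\mu(\hat f\triangle\co(A))=O(\delta)$, and likewise for $g$. Put
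\[
f'=f_0\Big/\int f_0,\qquad g'=g_0\Big/\int g_0,\qquad h'=h_0/m_0.
\]
As $\int f_0,\int g_0\ge m_0$, this triple still satisfies \eqref{hyp}. Its deficit is at most $(\delta+\delta^2)/m_0=\delta+O(\delta^2)$.
\end{proof}

\subsection{Proof of Lemmas}
\begin{proof}[Proof of Lemma~\ref{cut}]
Choose compact $A_0\subset\hat f$ and $B_0\subset\hat g$, both of measure $1-\delta^2$. Call a pair of compact sets $A\subset A_0$, $B\subset B_0$ \emph{admissible} if $\mu(A)=\mu(B)$ and
\[
\mu(\lambda A+(1-\lambda)B)-\mu(A)+c\,\mu(A_0\setminus A)\le\delta+\delta^2.
\]
The pair $(A_0,B_0)$ is admissible. The intersection of a chain of admissible pairs is the intersection of a countable subchain, and hence is admissible. By Zorn's lemma there is an admissible pair $(A,B)$ that is minimal under inclusion. The first assertion follows, since $\mu(H)\ge\mu(A)$ by \eqref{BBL}. By minimality, $A$ and $B$ are the supports of $\mu|_A$ and $\mu|_B$. This gives the second assertion.

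Let $P=\{X\cdot e\ge y\}$. By the intermediate value theorem, there are $a,b$ with $\lambda a+(1-\lambda)b=y$ such that
\[
A_P=A\cap\{X\cdot e\ge a\}\qquad\text{and}\qquad B_P=B\cap\{X\cdot e\ge b\}
\]
have the same measure $m$. If $m=0$, then $A\subset\{X\cdot e\le a\}$ and $B\subset\{X\cdot e\le b\}$, so $\mu(H\cap P)=0$. Thus $m>0$. The sets $A\cap\{X\cdot e\le a\}$ and $B\cap\{X\cdot e\le b\}$ have their Minkowski combination inside $H\cap\{X\cdot e\le y\}$. If $\mu(H\cap P)>(1+c)m$, they would form a smaller admissible pair, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{depth}]
Assume $z=0$, and write $\phi(S)=\int_S\phi$. Let $P=\{X\cdot e\ge0\}$ have mass $1$. Its complement has mass at least $1$, so there is $w>0$ such that $P'=\{X\cdot e\ge-w\}$ has mass $2$.

Let $\ell$ be $r$-concave and within $2\theta_0$ of $\phi\mathbf 1_{P'}$, and let $G(y)=\ell(\{X\cdot e\ge y\})$. Then $G(-w)\ge1.9$ and $G(0)\le1.1$. By \eqref{tails},
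\[
G(Lw)^{-\gamma}\ge L\big(1.1^{-\gamma}-1.9^{-\gamma}\big)\qquad(L>0).
\]
We may therefore fix $L=L(d,r)$ such that $\phi(\{X\cdot e\ge Lw\})\le0.1$.

Suppose that $Q=\{X\cdot e'\ge0\}$ has $\phi(Q\cap P')<\theta_0$. Then $e'$ is not parallel to $e$. Consider the half-spaces
\[
Q_t=\{X\cdot((1-t)e+te')\ge0\}\subset P\cup Q,\qquad t\in[0,1].
\]
The mass $\phi(Q_t\setminus P')$ is continuous in $t$. It vanishes at $t=0$ and exceeds $1-\theta_0$ at $t=1$. Fix $t$ for which it equals $1/4$. The slab $P'\setminus P$ carries less than $\theta_0$ of the mass of $Q_t$, and $\phi(Q_t)\ge1$. Hence the slab $\{0\le X\cdot e\le Lw\}$ carries at least $3/4-\theta_0-0.1\ge1/2$ of that mass. Also $\phi(Q_t)\le2$.

Let $\ell'$ be $r$-concave and within $2\theta_0$ of $\phi\mathbf 1_{Q_t}$, and let $F(y)=\ell'(\{X\cdot e\le y\})$. Then
\[
F(-w)\ge\tfrac15,\qquad F(0)-F(-w)\le3\theta_0,\qquad F(Lw)-F(0)\ge\tfrac25,\qquad F\le3.
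\]
The convexity of $F^{-\gamma}$ gives
\[
\tfrac25\gamma\,3^{-\gamma-1}\le F(0)^{-\gamma}-F(Lw)^{-\gamma}\le L\big(F(-w)^{-\gamma}-F(0)^{-\gamma}\big)\le3L\gamma\,5^{\gamma+1}\theta_0.
\]
This is false when $\theta_0$ is small in terms of $d$ and $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ellipsoid}]
An integrable $r$-concave function of positive mass is bounded, because $r>-1/d$. Let $M=\sup\ell$ and $K_t=\{\ell\ge tM\}$, and choose $X_0\in K_{3/4}$. By the convexity of $\ell^r$,
\[
K_t-X_0\subset O_{d,r}(t^r)\,(K_{1/2}-X_0)\qquad(0<t\le1/2).
\]
Since $|K_{1/2}|\le6/M$, the mass of $\ell$ outside $K_t$ is at most $M\int_0^t|K_u|\,du=O_{d,r}(t^{1+dr})$. Fix $t=t(d,r)$ so that this is at most $\theta_0/4$.

Every half-space $Q$ with $z\in\partial Q$ now satisfies
\[
|K_t\cap Q|\ge\frac{\theta_0}{4M}\ge\frac{t\theta_0}{12}|K_t|.
\]
When $K_t$ is put in John's position, $z$ must therefore lie inside it, at a distance from the boundary that is bounded below in terms of $d,r$. Thus $K_t$ contains an ellipsoid $z+N$ with $M|N|$ bounded below in terms of $d,r$. Take $\eta=tM$.
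\end{proof}

\section{Proof of Theorem~\ref{concave}}\label{sec:concave}

Lowering $p$ preserves the hypotheses, and $\zeta\in[1/2,1]$ for $p\ge-1/(2n)$. We may thus assume that
\[
p=-1/\beta,\qquad n<\beta\le2n,\qquad k:=\beta-n=\beta\zeta\in[n\zeta,n].
\]

\subsection{Overview}
\begin{enumerate}
\item We reduce to a second-variation inequality for the epigraph of $f^p$.
\item We write $\int f$ as an average, over scales $\tau$, of volumes of convex bodies in $\R^{2n+2}$. This is in the spirit of Ball \cite{Ball}.
\item A one-dimensional identity splits the second variation into the second variations of these bodies and the cost of a dilation $a(\tau)$. The dilation produces the term $2n/\sqrt k$.
\item Theorem~\ref{Dar} gives a translation at each scale.
\item We merge these translations into one. This step is also needed in \cite{BBLStab,MR}, where it loses a factor exponential in $n$ or worse. We avoid the loss by duality and the log-concavity of projections.
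\end{enumerate}

\subsection{Reduction to Proposition~\ref{local}}
In this section, an \emph{epigraph} is a set $E=K+\R_{\ge0}e_s$ with nonempty interior, where $K\subset\{s>0\}$ is a polytope and $e_s$ is the vertical unit vector. It lies above the graph of a convex function $\varphi$, and we put
\[
I(E)=\int\varphi^{-\beta}\,dx=\beta\int_Es^{-\beta-1}\,dX,\qquad \N(E)=I(E)^{-1/k}.
\]
The functional $\N$ is $1$-homogeneous. By \eqref{BBL}, it is convex under Minkowski combinations.

Let $\nu=(\nu_x,\nu_s)$ be the outer unit normal of $E$, so that $\nu_s\le0$. Let $b=X\cdot\nu$, a function on $\partial E$ that is constant on facets. For any other such function $b'$, let $E[b']$ be the polyhedron obtained by replacing $b$ with $b'$ in the inequalities defining $E$. The first variation of $\log I(E[b+\xi u])$ at $\xi=0$ is $\int u\,d\sigma$, where
\[
d\sigma=\frac{\beta s^{-\beta-1}}{I(E)}\,d\mathcal H^n|_{\partial E}.
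\]

We call $E$ \emph{centred} if $\varphi$ attains its minimum $s_0$ at $x=0$. In that case $x\cdot\nu_x\ge0$ on $\partial E$, and so
\begin{equation}\label{absb}
|b|\le x\cdot\nu_x-s\nu_s=2x\cdot\nu_x-b.
\end{equation}
The divergence theorem gives $\int x\cdot\nu_x\,d\sigma=n$, and homogeneity gives $\int b\,d\sigma=-k$. Hence $\int|b|\,d\sigma\le3n$.

\begin{prop}\label{local}
Let $E$ be a centred epigraph. Suppose that $E[b+\xi u]$ has the same normal fan as $E$ for small $|\xi|$, and that $\int u\,d\sigma=0$. Put $Q=-I(E)^{-1}\partial_\xi^2I(E[b+\xi u])|_{\xi=0}$. Then
\[
\min_{z\in\R^n}\int|u-z\cdot\nu|\,d\sigma\le\Lambda\sqrt Q,\qquad\text{where }\Lambda=\frac{2n}{\sqrt k}+\frac{Cn}{\sqrt{k+1}}.
\]
\end{prop}

\begin{proof}[Proof that Proposition~\ref{local} implies Theorem~\ref{concave}]
Approximating from below and renormalising, we may assume that $f$ and $g$ correspond to epigraphs $E_0$ and $E_1$ with $I(E_0)=I(E_1)=1$. Let $E_\epsilon=(1-\epsilon)E_0+\epsilon E_1$ and $\N(\epsilon)=\N(E_\epsilon)$. This function is convex, continuous on $[0,1]$, smooth on $(0,1)$, and equal to $1$ at both endpoints.

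Since $I(E_{1-\lambda})\le1+\delta$, we have
\[
\int_0^1G\,\N''\,d\epsilon=1-\N(1-\lambda)\le\frac\delta k,\qquad G(\epsilon)=\min\{\lambda\epsilon,(1-\lambda)(1-\epsilon)\}.
\]
By convexity, $\int_0^1|\N'|=2\max(1-\N)\le2\delta/(k\lambda)$. Note that $\int G=\lambda(1-\lambda)/2$ and $G\le2\int G$. Averaging against $G$ and using the Cauchy--Schwarz inequality, we find $\epsilon\in(0,1)$ at which
\begin{equation}\label{goodtime}
\Lambda\sqrt{\frac{k\N''}{\N}}+4n\frac{|\N'|}{\N}\le\Lambda\sqrt{\frac{2\delta}{\lambda(1-\lambda)}}+O(\delta).
\end{equation}

Translate $f$ and $g$ together so that $E=E_\epsilon$ is centred. Let $u$ be the support function of $E_1$ minus that of $E_0$, evaluated at $\nu$. Set $u_0=u-(\N'/\N)b$. For small $|\xi|$, the set $E[b+\xi u_0]$ is a positive combination of $E_0$ and $E_1$, so it has the same normal fan as $E$. By homogeneity, the first derivative of $\N$ in the direction $u_0$ is $0$ and the second is $\N''$. Proposition~\ref{local} thus applies to $u_0$, with $Q=k\N''/\N$. After translating $E_1$, and $E$ with it, we obtain
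\[
\int|u|\,d\sigma\le\Lambda\sqrt{\frac{k\N''}{\N}}+3n\frac{|\N'|}{\N},\qquad \Big|\int u\,d\sigma\Big|=k\frac{|\N'|}{\N}.
\]

Let $E^*$ be the closed convex hull of $E_0\cup E_1$. Its support function at $\nu$ is $b+w$, where $w=(1-\epsilon)u_++\epsilon u_-$. The number $\Delta=\int w\,d\sigma$ satisfies $2\Delta\le\int|u|\,d\sigma+|\int u\,d\sigma|$. So $2\Delta$ is bounded by \eqref{goodtime}.

We have $(1-\xi)E+\xi E^*\subset E[b+\xi w]$. The convexity of $\N$ along this segment gives $\N(E^*)\ge\N(E)(1-\Delta/k)$. Therefore
\[
\int\max\{f,g\}\le I(E^*)\le1+\Delta+O(\delta),\qquad\text{and so}\qquad\|f-g\|_1\le2\Delta+O(\delta).
\]
Finally, $k\ge n\zeta$ gives $\Lambda\le2\sqrt{n/\zeta}\,\big(1+C\min\{1,\sqrt{n\zeta}\}\big)$.
\end{proof}

\subsection{Preliminary results for Proposition~\ref{local}}
Fix $E$ and $u$ as in the proposition, and put $\tau^*=-\log s_0$. Define
\[
W(E')=\int_{E'}(1-s)_+^{n+1}\,dX,\qquad \kappa(y)=\frac{e^{(\beta+1)y}(1-e^y)_+^{n+1}}{\mathrm B(\beta+1,n+2)},
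\]
where $\mathrm B$ is the Beta function. Then $\kappa$ is a log-concave probability density. For $\tau<\tau^*$ let
\[
\pi(\tau)=\frac\beta{I(E)}\int_E\kappa(\tau+\log s)\,s^{-\beta-1}\,dX,\qquad
d\sigma_\tau=\frac{(1-e^\tau s)_+^{n+1}\,d\mathcal H^n|_{\partial E}}{\int_E(1-e^\tau s)_+^{n+1}\,dX}.
\]
The function $\pi$ is a probability density proportional to $e^{k\tau}W(e^\tau E)$. Likewise $I(E')$ is a fixed multiple of $\int e^{k\tau}W(e^\tau E')\,d\tau$ for every epigraph $E'$. The first variation of $\log W(e^\tau E[b+\xi w])$ at $\xi=0$ is $\int w\,d\sigma_\tau$. Moreover,
\begin{equation}\label{joint}
dJ:=\kappa(\tau+\log s)\,d\sigma\,d\tau=d\sigma_\tau\,\pi(\tau)\,d\tau.
\end{equation}

Put $\rho=\pi'/\pi$. Then $\int b\,d\sigma_\tau=\rho-k$ and $\int x\cdot\nu_x\,d\sigma_\tau=n$. By \eqref{absb},
\begin{equation}\label{btau}
\int|b|\,d\sigma_\tau\le2n+k-\rho(\tau).
\end{equation}
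Since $\pi$ is a mixture of translates of $\kappa$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{fisher}
\int\rho^2\pi\le\int\frac{(\kappa')^2}{\kappa}=\frac{(\beta+1)(\beta+n+2)}n\le15n.
\end{equation}

The set $e^\tau E[b+\xi u]$ has a fixed normal fan, and its vertices are smooth in $(\tau,\xi)$. Triangulate its lower facets consistently. Then $W(e^\tau E[b+\xi u])$ becomes a finite sum of integrals of $(1-s)_+^{n+2}$ over smoothly varying simplices. It is therefore $C^2$ in $(\tau,\xi)$, with derivatives $O(e^{n\tau})$ as $\tau\to-\infty$, where the constant depends on $E$ and $u$.

\begin{lem}\label{localDar}
Let $\tau<\tau^*$, $a\in\R$ and $w=u+ab$. Put $q=-\partial_\xi^2\log W(e^\tau E[b+\xi w])|_{\xi=0}$. Then $q\ge0$ and
\[
\min_{v\in\R^n}\int|w-v\cdot\nu|\,d\sigma_\tau\le\sqrt{(2n+2)q}.
\]
\end{lem}

\begin{lem}\label{identity}
There is a bounded $C^1$ function $a$ on $(-\infty,\tau^*)$ with the following property. If $q(\tau)$ is the number in Lemma~\ref{localDar} for $a=a(\tau)$, then
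\[
\int\big(q+(a')^2+ka^2\big)\pi\,d\tau=Q.
\]
\end{lem}

\begin{lem}\label{hardy}
Let $v\colon[s_0,\infty)\to\R^n$ be $C^1$, with $v(s)\cdot\nu\in L^1(\sigma)$. Then
\[
\min_{z\in\R^n}\int|(v(s)-z)\cdot\nu|\,d\sigma\le\frac C{\sqrt{k+1}}\int|s\,v'(s)\cdot\nu|\,d\sigma.
\]
\end{lem}

\subsection{Proof of Proposition~\ref{local}}
\begin{proof}
Take $a$ from Lemma~\ref{identity}, and let $v_\tau$ be a minimiser in Lemma~\ref{localDar}. The function being minimised is jointly continuous in $(\tau,v)$ and is coercive in $v$, locally uniformly in $\tau$. So $v_\tau$ can be chosen measurable and locally bounded. By \eqref{joint} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e1}
\int|u+a(\tau)b-v_\tau\cdot\nu|\,dJ\le2\sqrt{nQ}.
\end{equation}
By \eqref{btau}, \eqref{fisher} and Lemma~\ref{identity},
\begin{equation}\label{e2}
\int|a'||b|\,dJ\le Cn\sqrt Q.
\end{equation}
Integrating by parts gives $-\int|a|\rho\,\pi=\int|a|'\pi$. Hence \eqref{btau} also yields
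\begin{equation}\label{e3}
\int|a||b|\,dJ\le(2n+k)\sqrt{Q/k}+\sqrt Q.
\end{equation}

The mode $y_0$ of $\kappa$ satisfies $e^{y_0}=(\beta+1)/(\beta+n+2)\in[\frac12,\frac23]$. On $|y-y_0|\le1/10$, the quantity $-(\log\kappa)''=(n+1)e^y/(1-e^y)^2$ lies between $n/C$ and $Cn$. Together with log-concavity, this shows that $\kappa(y_0)\ge\sqrt n/C$, and that $\kappa\ge\sqrt n/C$ on $|y-y_0|\le1/(10\sqrt n)$. We may therefore fix a smooth probability density $\chi$, supported in the latter interval, with
\[
\chi\le C\kappa,\qquad|\chi'|\le C\sqrt n\,\kappa.
\]
By log-concavity again, $\int_y^\infty\kappa\le\kappa(y)/\kappa(y_0)$ for $y\ge y_0$. The analogous bound holds for the left tail when $y\le y_0$. With $\bar a(s)=a(y_0-\log s)$, it follows that
\[
\int|a(\tau)-\bar a(s)|\,\kappa(\tau+\log s)\,d\tau\le\frac C{\sqrt n}\int|a'(\tau)|\,\kappa(\tau+\log s)\,d\tau.
\]
Multiply by $|b|$, integrate against $\sigma$, and use \eqref{e1}--\eqref{e3}. Writing $R(X,\tau)=u+\bar a(s)b-v_\tau\cdot\nu$, we obtain
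\[
\int|R|\,dJ\le C\sqrt{nQ},\qquad\int|\bar a||b|\,d\sigma\le\frac{2n}{\sqrt k}\sqrt Q+C\sqrt{nQ}.
\]

Now define $v(s)=\int v_\tau\,\chi(\tau+\log s)\,d\tau$. The function $u+\bar ab$ does not depend on $\tau$, while $\int\chi=1$ and $\int\chi'=0$. Therefore
\[
u+\bar ab-v(s)\cdot\nu=\int R\,\chi(\tau+\log s)\,d\tau,\qquad
s\,v'(s)\cdot\nu=-\int R\,\chi'(\tau+\log s)\,d\tau.
\]
Integrating against $\sigma$ gives
\[
\int|u-v(s)\cdot\nu|\,d\sigma\le\frac{2n}{\sqrt k}\sqrt Q+C\sqrt{nQ},\qquad
\int|s\,v'(s)\cdot\nu|\,d\sigma\le Cn\sqrt Q.
\]
The proposition follows from Lemma~\ref{hardy}, since $k\le n$ implies $\sqrt n\le2n/\sqrt{k+1}$.
\end{proof}

\subsection{Proof of Lemmas}
\begin{proof}[Proof of Lemma~\ref{localDar}]
Let $N=2n+2$. For $b'$ constant on facets, put
\[
P[b']=\big\{(x,y)\in\R^n\times\R^{n+2}:(x,1-\|y\|_\infty)\in e^\tau E[b']\big\}.
\]
Since $\nu_s\le0$, this is a polytope. Its volume is a fixed multiple of $W(e^\tau E[b'])$, and $\frac12(P[b']+P[b''])\subset P[\frac12(b'+b'')]$. By the Brunn--Minkowski inequality, $\log|P[b']|$ is concave in $b'$. In particular, $q\ge0$.

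Let $D$ be the minimum in the statement. For small $\xi>0$, let $K=P[b+\xi w]$, $L=P[b-\xi w]$ and $M=\max_z|K\cap(L+z)|$. The overlap is log-concave in $z$ and even in the $y$-component of $z$. So the maximum is attained at some $z=(2\xi e^\tau v,0)$. For this $z$, the intersection is a translate of $P[b-\xi|w-v\cdot\nu|]$. Concavity and the first-variation formula give
\[
M\le|P[b]|\,e^{-\xi D}.
\]
Also $\sqrt{|K||L|}=|P[b]|\exp(-q\xi^2/2+o(\xi^2))$. As $\frac12(K+L)\subset P[b]$, Theorem~\ref{Dar} yields
\[
\frac{q\xi^2}2+o(\xi^2)\ge N\log\cosh\Big(\frac1N\log\frac{\sqrt{|K||L|}}M\Big)\ge\frac{\xi^2D^2}{2N}-o(\xi^2).
\]
Let $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{identity}]
Let $Z(\tau,\xi)=\log W(e^\tau E[b+\xi u])$, with all derivatives below taken at $\xi=0$. Put $j=Z_\xi=\int u\,d\sigma_\tau$. Then
\[
\rho=k+Z_\tau,\qquad\int j\pi=0,\qquad Q=-\int(Z_{\xi\xi}+j^2)\pi.
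\]
Define $a$ by
\[
a(\tau)\pi(\tau)=-\int_{-\infty}^\tau j\pi=\int_\tau^{\tau^*}j\pi,\qquad\text{so that}\qquad a'+a\rho=-j.
\]

We first check that $a$ is bounded. In this paragraph, constants may depend on $E$ and $u$. Let $x_1$ be an interior point of the domain of $\varphi$. For large $T$, the function $(x-x_1)\cdot\nu_x-Ts\nu_s$ is bounded below on $\partial E$ by a positive constant. Its $\sigma_\tau$-integral is $n+T(\beta-\rho)$. Hence $|j|=O(1+|\rho|)$. As $\tau\to-\infty$ we have $\rho\to\beta$. As $\tau\to\tau^*$ we have $\rho\to-\infty$, because $W(tE)$ is log-concave in $t$ and vanishes at $t=e^{\tau^*}$. So $|j|\pi=O(|\pi'|)$ near both ends, where $\pi$ is monotone and tends to $0$. It follows that $a$ is bounded. Since $\pi'\to0$ at both ends, so do $j\pi$ and $\rho\pi$.

We have $e^\tau E[b+\xi(u+ab)]=e^\tau(1+a\xi)E[b+\frac\xi{1+a\xi}u]$. Differentiating twice in $\xi$, with $a=a(\tau)$ held fixed, gives
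\[
-q=Z_{\xi\xi}+2aj'+a^2\rho'-a^2(\rho-k)-2aj.
\]
Using $a'+a\rho=-j$, one obtains
\begin{align*}
\big(Z_{\xi\xi}+j^2+q+(a')^2+ka^2\big)\pi
&=\big(j^2+(a')^2-2aj'-a^2\rho'+a^2\rho+2aj\big)\pi\\
&=-\big[(2aj+a^2\rho+a^2)\pi\big]'.
\end{align*}
The bracket vanishes at both ends. Integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hardy}]
Let $E^s=\{x:(x,s)\in E\}$. By the coarea formula and Cauchy's projection formula, for each $z\in\R^n\setminus\{0\}$ the image of $|z\cdot\nu|\,d\sigma$ under the coordinate $s$ has density
\[
\varrho_z(s)=\frac{2\beta|z|}{I(E)}\,s^{-\beta-1}\,\big|\mathrm{proj}_{z^\perp}E^s\big|_{n-1}.
\]
Put $\varrho_0=0$. The same formulas show that $\int|s\,v'(s)\cdot\nu|\,d\sigma=\int s\,\varrho_{v'(s)}(s)\,ds$, and we may assume that this is finite. We claim that, for $s>s_0$,
\begin{equation}\label{cheeger}
\min\Big\{\int_{s_0}^s\varrho_z,\ \int_s^\infty\varrho_z\Big\}\le\frac C{\sqrt{k+1}}\,s\,\varrho_z(s).
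\end{equation}

In the variable $y=1/s$, the density is a multiple of $y^k|\mathrm{proj}_{z^\perp}(yE^{1/y})|_{n-1}$. The sets $yE^{1/y}$ are the slices of the convex set $\{(x,y):y\varphi(x/y)\le1\}$. So the density has the form $y^ke^{-V(y)}$ with $V$ convex. Rescale so that the point under consideration is $y=1$ and $V(1)=0$. Let $l$ be a subgradient of $V$ at $1$. If $l\le k+1$, the density is at most $y^ke^{(k+1)(1-y)}$ on $(0,1)$. Otherwise the same bound holds on $(1,\infty)$. By Stirling's formula,
\[
\int_0^\infty y^ke^{(k+1)(1-y)}\,dy\le\frac C{\sqrt{k+1}}.
\]
This proves \eqref{cheeger}.

Let $z$ attain the minimum in the lemma. Optimality provides a function $\psi$ on $\partial E$ with
\[
|\psi|\le1,\qquad\int\psi\,\nu_x\,d\sigma=0,\qquad\psi\,(v(s)-z)\cdot\nu=|(v(s)-z)\cdot\nu|.
\]
The minimum therefore equals
\[
\int\psi\,(v(s)-v(s_0))\cdot\nu\,d\sigma=\int_{s_0}^\infty v'(t)\cdot F(t)\,dt,
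\]
where
\[
F(t)=\int_{\{s>t\}}\psi\,\nu_x\,d\sigma=-\int_{\{s\le t\}}\psi\,\nu_x\,d\sigma.
\]
Fubini's theorem applies because $E^t$ is constant for large $t$, so that $\int_t^\infty\varrho_{v'(t)}=t\varrho_{v'(t)}(t)/\beta$ there. The two expressions for $F$, together with \eqref{cheeger} for the fixed vector $v'(t)$, give
\[
|v'(t)\cdot F(t)|\le\frac C{\sqrt{k+1}}\,t\,\varrho_{v'(t)}(t).
\]
Integrate in $t$.
\end{proof}

\section{Proof of Proposition~\ref{largep}}\label{sec:largep}

\begin{proof}
Take $f',g'$ from Theorem~\ref{linear} with exponent $1$. They are concave on their supports. After a translation, Theorem~\ref{concave} gives $\|f'-g'\|_1=O(\sqrt\delta)$. By a mass-preserving dilation we may assume that $\sup f'=1$, and then $|\supp f'|\le n+1$. If $g'(x_0)\ge2$ for some $x_0$, concavity gives $\int(g'-1)_+\ge2^{-n-1}$, which is impossible for small $\delta$. So $g'\le2$.

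Let $f_1=\min\{f,f'\}$ and $g_1=\min\{g,g'\}$, and multiply one of them by a constant at most $1$ so that their integrals agree. Let $h_1=\min\{h,2\}$. This triple satisfies \eqref{hyp}. Each of $\|f-f_1\|_1$, $\|g-g_1\|_1$ and $\int h_1-\int f_1$ is $O(\delta)$.

Let $m$ be McCann's displacement interpolant \cite{McCann} between $f_1$ and $g_1$, with weights $\lambda$ and $1-\lambda$. Its Jacobian equation and \eqref{hyp} give $m\le h_1$ almost everywhere. Displacement convexity gives $\int m^p\le\lambda\int f_1^p+(1-\lambda)\int g_1^p$. Since $h_1\le2$ and $\int(h_1-m)=O(\delta)$, we get
\[
\int h_1^p\le\lambda\int f_1^p+(1-\lambda)\int g_1^p+O(\delta).
\]

Let $A=\{0<s\le f_1(x)^p\}$ and $B=\{0<s\le g_1(x)^p\}$, subsets of $\R^d$ with $d=n+1$. Their volumes are bounded above and below in terms of $n,p$, and they differ by $O(\sqrt\delta)$. Hence
\[
|\lambda A+(1-\lambda)B|\le\int h_1^p\le\big(\lambda|A|^{1/d}+(1-\lambda)|B|^{1/d}\big)^d+O(\delta).
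\]
Rescale $A$ and $B$ to unit volume, which changes the weight by $O(\sqrt\delta)$. Theorem~\ref{BM} then gives $|\co(A)\setminus A|=O(\delta)$.

Up to a null set, $\co(A)$ is the region under a function $L\ge f_1^p$ that is concave on its support. Thus $\ell=L^{1/p}$ is $p$-concave. Since $|\supp L|\le n+1$ and $\sup L$ is bounded below, concavity gives $|\{0<L\le t\}|=O(t)$. Also $\ell-f_1\le(L-f_1^p)/\ell^{p-1}$. Splitting the integral at $L=t$, we find
\[
\int(\ell-f_1)\le t^{1/p-1}O(\delta)+O(t^{1+1/p}).
\]
The choice $t=\sqrt\delta$ makes both terms $O(\delta^{\alpha_p})$.
\end{proof}

\end{document}
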